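# Black hole microstate counting with D6 charge and discrete U-duality invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localization of $\mathcal N=8$ supergravity reproduces the index of $\frac18$-BPS black holes that carry D0-D2-D4 charges and have trivial discrete invariants. We extend this match to all 56 charges and to every non-primitive orbit covered by the microscopic formula of Maldacena, Moore, Strominger and Sen. With D6 charge, the known integrand violates U-duality at two loops. We show that it has a unique invariant completion, which differs from it by one term. We then replace the Kloosterman sum by a four-dimensional sum over the $\mathbb Z_c$ holonomies of all 28 gauge fields, and evaluate it for every $c$. The result is the microscopic divisor sum, with its exact integer coefficients. The existing localization formula and U-duality are inputs to the calculation; the divisor sum is an output.

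## 1. Introduction

The index of $\frac18$-BPS states of type II string theory on $T^6$ is known exactly, which makes it a sharp test of the gravitational path integral [2–4]. Iliesiu, Murthy and Turiaci [1] matched the localized path integral on $\mathrm{AdS}_2\times S^2$ and its $\mathbb Z_c$ orbifolds to the full Rademacher expansion of $C(\Delta)$. Here $C$ is a Fourier coefficient of a Jacobi form and $\Delta$ is the quartic invariant of the charges $\Gamma$.

The index is not a function of $\Delta$ alone. For the charges studied in [5–7] it is

$$W_{\rm micro}(\Gamma)=(-1)^{\Delta+1}\sum_{g\mid\varpi(\Gamma)}g\,C(\Delta/g^2),\tag{1.1}$$

where $\varpi$ is a discrete U-duality invariant. For example, the four-charge black holes $(1,1,1,4)$ and $(1,1,2,2)$ have equal area, but their indices are $684$ and $708$. The formula of [1] cannot distinguish them. That paper also lists four technical questions: how to include D6 charge, how to include NS-NS charges, what fixes the measure, and how to obtain the Kloosterman phases in four dimensions.

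In this paper we show that (1.1) equals

$$W(\Gamma)=(-1)^{\Delta}\sum_{c\ge1}\ \underbrace{\frac1{c^{13}}\sum_{m\in(\mathbb Z/c)^{28}}\Psi_c(m+p)\overline{\Psi_c(m)}\;e\Big(-\frac{q\cdot(m+p/2)}{c}\Big)}_{\text{holonomies}}\ \ \frac1i\int\underbrace{\frac{d^{28}y}{c^{14}\,(x_+^0x_-^0)^{5}}}_{\text{bulk modes}}\ \underbrace{\Big(\frac{e^{-\mathcal K}}{c}-\frac{10}{\pi}\vartheta\Big)}_{\text{boundary modes}}\ e^{-I/c}.\tag{1.2}$$

Here $e(t)=e^{2\pi it}$, $(p,q)$ are the magnetic and electric charges, and $x_\pm=y\pm p/2$. The function $I$ is the action on the localization locus and $\mathcal K$ is the Kähler potential. The term $\vartheta$ is proportional to the square of the D6 charge, and $\Psi_c$ is the weight of a fixed point of the orbifold. We establish three results.

1. For arbitrary charges, the integral in (1.2) is exactly the Bessel function of the Rademacher series. Without $\vartheta$ it is not duality invariant.
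2. Among homogeneous measures on the Ramond-Ramond localization locus, exactly two give a duality-invariant integral. One is the measure proposed in [1], multiplied by the bulk determinant computed there.
3. The holonomy sum is $E_7(\mathbb Z)$ invariant and produces (1.1), including the coefficient $g$.

These are exact statements about the finite-dimensional integral and finite sums in (1.2). The identification of (1.2) with the path integral rests on the assumptions in Section 2.2. In particular, we fix $\vartheta$ and the weights of singular orbifolds by U-duality, and do not derive them from a fluctuation determinant.

Sen [8] identified orbifolds with the exponential growth of the terms $g>1$. The closest earlier calculation is that of Gomes [9], who included singular orbifolds and used Selberg-type identities to obtain a divisor sum. As stated there, it does not give the correct coefficients. The use of the $E_6$ cubic as a prepotential for all 28 gauge fields is due to Pioline [10], who also conjectured that the index is a Wigner function in the minimal representation of $E_8$. Equation (1.2) is a sum of Wigner functions of this kind. Integrals with D6 charge were studied in [10,11], and determinant measures were motivated by semiclassical duality in [12]. The Fourier self-duality of the cubic phase, which underlies our calculation, was discovered in [13,14].

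Section 2 reviews the microscopic index and states our assumptions. Section 3 treats the integral and its measure, and Section 4 the holonomy sum. Section 5 assembles the index, and Section 6 discusses what remains open. The appendix constructs $\Psi_c$.

## 2. $\frac18$-BPS black holes with general charges

### 2.1 Charges and the microscopic index

Let $J$ be the lattice of Hermitian $3\times3$ matrices over the integral split octonions. We write $\mathbf x=(x_1,x_2,x_3;a_1,a_2,a_3)$. With $\nu$ the octonion norm, the cubic form and unimodular pairing are

$$N(\mathbf x)=x_1x_2x_3-\sum_ix_i\,\nu(a_i)+\mathrm{tr}(a_1a_2a_3),\qquad(\mathbf x,\mathbf x')=\sum_i\big(x_ix_i'+\mathrm{tr}(a_i\bar a_i')\big).$$

The adjoint $\mathbf x^\#$ is the gradient of $N$. It obeys $\mathbf x^{\#\#}=N(\mathbf x)\mathbf x$ and $N(\mathbf x^\#)=N(\mathbf x)^2$. Restricting the $a_i$ to split quaternions gives the 15-dimensional Ramond-Ramond (RR) sublattice, on which $N$ is the intersection form of $T^6$.

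For 28-vectors $x=(x^0,\mathbf x)$ we set $x\cdot y=x^0y^0+(\mathbf x,\mathbf y)$ and $F(x)=N(\mathbf x)/x^0$. A charge is $\Gamma=(p,q)$, with $p^0$ the D6 charge and $q_0$ the D0 charge. Its quartic invariant is

$$\Delta=4q_0N(\mathbf p)-4p^0N(\mathbf q)+4(\mathbf p^\#,\mathbf q^\#)-(p\cdot q)^2 .$$

We take $\Delta>0$ throughout. For $\mathbf a\in J$ let $U_{\mathbf a}x=(x^0,\mathbf x+x^0\mathbf a)$. Then

$$F(U_{\mathbf a}x)-F(x)=B_{\mathbf a}(x)\equiv(\mathbf a,\mathbf x^\#)+x^0(\mathbf a^\#,\mathbf x)+(x^0)^2N(\mathbf a)\tag{2.1}$$

is an integral quadratic form. The group $E_7(\mathbb Z)$ is generated by the axion shifts and by electric-magnetic exchange:

$$(p,q)\mapsto\big(U_{\mathbf a}p,\ (U_{\mathbf a}^{T})^{-1}(q+\nabla B_{\mathbf a}(p))\big),\qquad(p,q)\mapsto(q,-p).\tag{2.2}$$

Let $\psi(\Gamma)$ be the gcd of the components of $\Gamma\otimes\Gamma$ in the $\mathbf{133}$. Every primitive charge is dual to one with $p=(1,\mathbf 0)$ and $\mathbf q$ diagonal [15]. When $\psi=1$, it can be brought to the form [7]

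$$p=(1,\mathbf 0),\qquad q_0=j,\qquad\mathbf q=-\mathrm{diag}(n,Q_1,Q_5),\qquad Q_5\mid Q_1,\quad Q_5\mid j,\quad\gcd(n,Q_5)=1.\tag{2.3}$$

The index of these charges is (1.1), with $\varpi=\gcd(nQ_5,Q_1,j)=\gcd(\mathbf q^\#,q_0)$ [5–7]. We call a charge *non-primitive* if $\varpi>1$.

The numbers $C(4n-r^2)$ are the Fourier coefficients of $\varphi_{-2,1}$, normalized by $C(-1)=1$. We use their Rademacher expansion [1,4], with the multiplier written as a Gauss sum as in [16]:

$$C(\Delta)=-\frac{\pi^{9/2}}8\sum_{c\ge1}c^{-4}H_c(\Delta)\,\tilde I_{7/2}\Big(\frac{\pi\sqrt\Delta}c\Big),\tag{2.4}$$

$$H_c(4n-r^2)=\frac1c\sum_{s\in(\mathbb Z/c)^\times}\ \sum_{x\bmod c}e\Big(\frac{s(x^2+x)+n\bar s+r(x+\frac12)}c\Big),\qquad\tilde I_\alpha(z)=\int\frac{du}{2\pi i}\,\frac{e^{u+z^2/4u}}{u^{\alpha+1}}.\tag{2.5}$$

Here $s\bar s\equiv1\pmod c$. The substitution $(s,x)\to(-s,-1-x)$ shows that $H_c$ is real. The series converges absolutely.

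### 2.2 The macroscopic input

For RR charges with $p^0=0$, the contribution of the $\mathbb Z_c$ orbifolds found in [1] is, up to a constant,

$$Z_c^{\rm top}\int\frac{d^{16}\phi}{c^8}\sqrt{\det\mathrm{Im}F_{\Lambda\Sigma}}\;\;e^{5\mathcal K}\;\frac{e^{-\mathcal K}}c\;e^{-I/c},\qquad I=\pi\,q\cdot\phi-4\pi\,\mathrm{Im}F\Big(\frac{\phi+ip}2\Big).\tag{2.6}$$

The factor $e^{5\mathcal K}$ comes from the index theorem and $e^{-\mathcal K}/c$ from the boundary modes. The topological term is $Z_c^{\rm top}\propto c\,H_c$. We assume the following.

**(A)** Formula (2.6) holds for the unit-charge configurations of [1,4], and its integral holds for all RR charges with $p^0=0$. The reservations of [17] about its derivation therefore apply here too.

**(B)** The twelve remaining gauge fields enter through the full cubic $N$, which is the Chern–Simons coupling of five-dimensional maximal supergravity. Electric charges enter only through the Wilson line.

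**(C)** The answer is U-duality invariant. The topological weight of an orbifold is the Wilson line times one duality-invariant factor for each fixed point, with a normalization independent of the charges.

## 3. The integral over the localization locus

### 3.1 Setup

Put $\phi=2iy$, $x_\pm=y\pm p/2$ and $\mathbf t_\pm=\mathbf x_\pm/x_\pm^0$. The scalars at the horizon are $X=ix_+$ and $\bar X=ix_-$, and

$$e^{-I/c}=e\Big(\frac{F(x_+)-F(x_-)-q\cdot y}c\Big),\qquad e^{-\mathcal K}=i\,x_+^0x_-^0\,N(\mathbf t_+-\mathbf t_-).$$

We use the abbreviations

$$\hbar=\frac c{2\pi i},\qquad z=\frac{\pi\sqrt\Delta}c,\qquad\sigma=\frac{\pi e^{-\mathcal K}}{2c},\qquad\vartheta=\frac{(p^0)^2}{(\phi^0)^2+(p^0)^2}=-\frac{(p^0)^2}{4x_+^0x_-^0}.$$

It is useful to treat the full theory ($k=5$) and the RR sector ($k=3$) together. In both cases $D\equiv\dim J=6k-3$. Define

$$\langle O\rangle_k=\frac1i\int\frac{d^{D+1}y}{c^{(D+1)/2}}\,\frac{O}{(x_+^0x_-^0)^k}\,e^{-I/c}.\tag{3.1}$$

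We will find that $I$ has exactly two critical points, both non-degenerate, and that the expansions about them terminate. We define (3.1) as the sum of these two expansions, oriented as in the Bessel integral (2.5). For $p^0=0$ this agrees with the contour of [1], since

$$\tilde I_{7/2}(z)=\beta(z)+\beta(-z),\qquad\beta(z)=\frac{8\,e^z}{\sqrt\pi\,z^4}\Big(1-\frac6z+\frac{15}{z^2}-\frac{15}{z^3}\Big).$$

Changes of variables, integration by parts and iterated integration are all valid for such expansions. Signs of square roots amount to a choice of orientation, and we write them as $\pm$. If $p^0=N(\mathbf p)=0$, the attractor has $X^0=0$ and these coordinates are singular. We then define (3.1) by continuity in the charges.

### 3.2 Evaluation for arbitrary charges

**Proposition 1.** *Let $A_k=2^{-1/2}(\pi/2)^{k-1/2}c^{-k}$. For all charges with $\Delta>0$,*

$$\langle1\rangle_k=2\pi A_k\,\tilde I_{k-1/2}(z),\qquad\langle\sigma-k\vartheta\rangle_k=2\pi A_k\,\tilde I_{k-3/2}(z).\tag{3.2}$$

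The derivation uses two identities:

$$\det\mathrm{Hess}\,N(\mathbf y)=2N(\mathbf y)^{2k-1},\qquad\partial^\#f(N(\mathbf q))=\big(Nf''+kf'\big)\,\mathbf q.\tag{3.3}$$

The first follows by evaluating at the identity matrix, since the complex norm-preserving group is transitive on non-zero level sets of $N$. The second follows from $\mathbf q^{\#\#}=N\mathbf q$ and $\partial^\#N=k\mathbf q$.

**No D6 charge.** For $p^0=0$ we have $F(x_+)-F(x_-)=[(\mathbf p,\mathbf y^\#)+N(\mathbf p)/4]/y^0$. Also $\vartheta=0$ and $\sigma=N(\mathbf p)/4\hbar y^0$. The Gaussian integral over $\mathbf y$ gives the factor $(icy^0)^{D/2}(2N(\mathbf p)^{2k-1})^{-1/2}$ and leaves the exponent $\sigma+z^2/4\sigma$. Trading $y^0$ for $\sigma$ gives

$$\langle f(\sigma)\rangle_k=\pm\frac{A_k}i\int d\sigma\,\sigma^{-k-1/2}f(\sigma)\,e^{\sigma+z^2/4\sigma},$$

which is (3.2).

**A cubic integral.** For $p^0\ne0$ we need a saddle-point version of the Fourier transform of [13]. For $\rho\neq0$ and $\zeta=N(\mathbf q)\ne0$,

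$$c^{-D/2}\int d^D\mathbf y\;\rho^{-k}\,e\Big(\frac{N(\mathbf y)/\rho-(\mathbf q,\mathbf y)}c\Big)=\pm\,c^{-1/2}\int ds\;s^{-k}\,e\Big(\frac{\zeta/s+s\rho}c\Big).\tag{3.4}$$

The critical points on the left obey $\mathbf y^\#=\rho\mathbf q$. There are two, and $s=-N(\mathbf y)/\rho^2$ maps them to the critical points $s^2=\zeta/\rho$ on the right. Both critical values are $2s\rho$. By (3.3), the squares of the one-loop factors are $-i^D/(2\rho s^{2k-1})$ and $i/(2\rho s^{2k-1})$. These agree for $D=15$ and $D=27$.

Both sides depend on $\mathbf q$ only through $\zeta$, and both satisfy

$$\hbar^2(\zeta f''+kf')=\rho f .$$

On the left this follows by inserting $\mathbf y^\#-\rho\mathbf q$, which gives a total derivative, and using (3.3). On the right it is the vanishing of the integral of a total $s$-derivative. The equation determines each expansion from its leading term, so (3.4) holds to all orders.

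**Non-zero D6 charge.** A real axion shift (2.2) leaves (3.1) unchanged, because $B_{\mathbf a}(x_+)-B_{\mathbf a}(x_-)=\nabla B_{\mathbf a}(p)\cdot y$. As in [10], we use it to set $\mathbf p=0$. Then $\Delta=-4p^0N(\mathbf q)-(p^0q_0)^2$, so $N(\mathbf q)\ne0$. With $\rho=p^0/4-(y^0)^2/p^0$,

$$F(x_+)-F(x_-)=\frac{N(\mathbf y)}\rho,\qquad x_+^0x_-^0=-p^0\rho,\qquad\sigma-k\vartheta=-\frac{p^0}4\Big(\frac{N(\mathbf y)}{\hbar\rho^2}+\frac k\rho\Big).$$

Inserting $\sigma-k\vartheta$ is therefore the same as applying $\frac{p^0}4\partial_\rho$ to the left side of (3.4). On the right side this inserts $u=sp^0/4\hbar$.

After using (3.4), the integral over $y^0$ is Gaussian. It gives the factor $(ic)^{1/2}(-2s/p^0)^{-1/2}$ and leaves the exponent

$$\frac1\hbar\Big(\frac{sp^0}4-\frac\Delta{4sp^0}\Big)=u+\frac{z^2}{4u}.$$

The powers of $p^0$ cancel when $s$ is traded for $u$. What remains is $\pm(A_k/i)\int du\,u^{-k-1/2}e^{u+z^2/4u}$, with an extra factor $u$ if $\sigma-k\vartheta$ was inserted. This proves Proposition 1.

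The integral in (1.2) is thus

$$\mathcal I_c(\Gamma)=\frac2\pi\langle\sigma-5\vartheta\rangle_5=\frac{\pi^{9/2}}8\,c^{-5}\,\tilde I_{7/2}\Big(\frac{\pi\sqrt\Delta}c\Big).\tag{3.5}$$

### 3.3 Integrating out the NS-NS directions

For RR charges, write $\mathbf y=\mathbf y_{\rm RR}+\xi$. The cubic is even in the twelve variables $\xi$, so $N(\mathbf x+\xi)=N(\mathbf x)+P_{\mathbf x}(\xi)$. Here $P$ is linear in $\mathbf x$ and quadratic in $\xi$. Comparing (3.3) for $k=5$ and $k=3$ gives $\det P_{\mathbf x}\propto N(\mathbf x)^4$.

The exponent contains $P_{\mathbf t_+-\mathbf t_-}(\xi)/\hbar$, so integrating over $\xi$ gives $c^6N(\mathbf t_+-\mathbf t_-)^{-2}$. The function $\sigma$ contains $-\vartheta$ times this same quadratic exponent, whose Gaussian average is $-12/2$. Hence $\sigma-5\vartheta$ is replaced by $\sigma+\vartheta$.

The determinant computed in [1] for $p^0=0$ is $\sqrt{\det\mathrm{Im}F_{\Lambda\Sigma}}\propto N(\mathbf t_+-\mathbf t_-)^3$. This holds for all $p^0$, because $F_{\Lambda\Sigma}$ depends only on $\mathbf t$. Therefore

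$$\mathcal I_c\propto\int\frac{d^{16}\phi}{c^8}\sqrt{\det\mathrm{Im}F_{\Lambda\Sigma}}\;\;e^{5\mathcal K}\left(\frac{e^{-\mathcal K}}c+\frac2\pi\,\frac{(p^0)^2}{(\phi^0)^2+(p^0)^2}\right)e^{-I/c}.\tag{3.6}$$

At $p^0=0$ this is the integral in (2.6). The measure of [1] and its index determinant together arise from the factorized weight $(x_+^0x_-^0)^{-5}$ in 28 variables.

### 3.4 Duality fixes the measure

Consider the expansion of $\int d^{16}\phi\,\mu(p,\phi)\,e^{-I}$ about the attractor point, for an analytic $\mu\neq0$ independent of $q$. We call it *invariant* if it depends only on $\Delta$.

**Proposition 2.** *(i) A homogeneous $\mu$ gives an invariant expansion if and only if $\mu\propto\sqrt{\det\mathrm{Im}F_{\Lambda\Sigma}}\,e^{\chi\mathcal K}$ with $\chi=3$ or $\chi=5$.*

*(ii) Among series of homogeneous terms of decreasing degree, (3.6) is the only $\mu$ that gives an invariant expansion and reduces to (2.6) at $p^0=0$.*

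At fixed $p$, the map from $q$ to the saddle $\phi_*$ is locally invertible. The Hessian of $I$ is proportional to $\mathrm{Im}F_{\Lambda\Sigma}$, and $e^{-\mathcal K}=\sqrt\Delta$ at the saddle. Invariance at one loop therefore makes $\mu/\sqrt{\det\mathrm{Im}F_{\Lambda\Sigma}}$ a function of $\mathcal K$. Homogeneity makes it $e^{\chi\mathcal K}$.

Write the expansion as $\Delta^{-\chi/2}e^z(1+a_\chi/z+\dots)$, up to a constant. At this order at most two derivatives act on $\mu$, so $a_\chi$ is a polynomial of degree at most two in $\chi$. We know three of its values:

- For $\chi=3$ the integral is $\langle1\rangle_3\propto\tilde I_{5/2}$, so $a_3=-3$.
- For $\chi=5$ it is $\langle1\rangle_5\propto\tilde I_{9/2}$, by Section 3.3, so $a_5=-10$.
- For $\chi=4$ it is (3.6) without the last term. Since $\sigma_*=z/2$, we have $a_4=-6-2\vartheta_*$.

Using $\phi^0_*=-\partial\sqrt\Delta/\partial q_0$, we obtain

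$$a_\chi=-\frac{\chi(\chi-1)}2+2(\chi-3)(\chi-5)\,\vartheta_*,\qquad\vartheta_*=\frac{4\Delta\,(p^0)^2}{4\Delta\,(p^0)^2+(\partial_{q_0}\Delta)^2}.\tag{3.7}$$

The quantity $\vartheta_*$ is not a function of $\Delta$, so $\chi$ must be 3 or 5. Both values work to all orders by Proposition 1. This proves (i).

For (ii), two such measures give the same function of $\Delta$, since they agree at $p^0=0$. If they differed, the highest-degree term of the difference would give a non-zero one-loop term for generic $q$. This is a contradiction.

The integrand (2.6) has $\chi=4$. Continued unchanged to a D6-D2 black hole, for which $\vartheta_*=1$, it gives $1-8/z+\dots$ in place of $1-6/z+\dots$. The violation comes entirely from the boundary-mode factor, since the bulk determinant has the allowed value $\chi=5$.

## 4. The sum over holonomies

### 4.1 Smooth orbifolds

The $\mathbb Z_c$ action has two fixed points, at the center of $\mathrm{AdS}_2$ and the poles of $S^2$. Near them it acts on $\mathbb C^2$ with weights $(1,\pm1)$. To define the quotient, we must lift the action to each of the 28 gauge bundles. A lift is specified by its weights $m\in(\mathbb Z/c)^{28}$ at one pole. The magnetic flux then fixes the weights at the other pole to be $m+p$.

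The electric flux is uniform on $S^2$, so the Wilson line measures the average of the two weights. It contributes $e(-q\cdot(m+p/2)/c)$.

If $m^0$ is invertible mod $c$, the five-dimensional geometry is smooth over the pole. Its Chern–Simons action is defined by integrating the cubic $N$ of the field strengths over a smooth six-dimensional filling. The local four-dimensional action, which gives $I/c$, corresponds instead to filling the M-theory circle with a disk.

That filling has an orbifold point $\mathbb C^3/\mathbb Z_c$ with weights $(1,\pm1,m^0)$. The two actions differ by the Chern–Simons invariant of the flat connection $\mathbf m/c$ on the lens space around this point, which is $\pm N(\mathbf m)\overline{m^0}/c$ mod 1. The two poles therefore contribute $\Psi_c(m+p)\overline{\Psi_c(m)}$, where

$$\Psi_c(m)=e\big(N(\mathbf m)\,\overline{m^0}/c\big)\qquad\text{for }m^0\text{ invertible mod }c.\tag{4.1}$$

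The sign relative to the Wilson line is fixed by invariance under axion shifts. Cubic phases of the same origin appear for five-dimensional saddles in [18].

### 4.2 Singular orbifolds and duality

Smoothness refers to a particular M-theory circle, so it is not a duality-invariant condition. We must extend (4.1) to all $m$.

Since $m$ is conjugate to the electric charge, dualities act on $\Psi_c$ as on a wave function. Axion shifts multiply it by a quadratic phase, and $E_6(\mathbb Z)$ acts on its argument. The three double T-dualities $R_1,R_2,R_3$ act by the partial Fourier transforms (A.2), whose product is the full Fourier transform. Invariance in particular gives

$$\Psi_c(U_{\mathbf a}m)=e\big(B_{\mathbf a}(m)/c\big)\Psi_c(m),\qquad\Psi_c(m)=c^{-14}\sum_{m'}\Psi_c(m')\,e(\pm m\cdot m'/c).\tag{4.2}$$

A *pole weight* is an extension of (4.1) that is invariant under all these operations. We also require it to factor, by the Chinese remainder theorem, into such functions for the prime powers dividing $c$. Define

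$$K_c(\Gamma)=c^{-14}\sum_{m}\Psi_c(m+p)\overline{\Psi_c(m)}\;e\Big(-\frac{q\cdot(m+p/2)}c\Big).\tag{4.3}$$

**Proposition 3.** *Pole weights exist for every $c$, and $K_c$ is $E_7(\mathbb Z)$ invariant. If $\psi(\Gamma)=1$, then for every pole weight*

$$K_c(\Gamma)=\sum_{g\mid\gcd(c,\varpi)}g^5\,H_{c/g}(\Delta/g^2).\tag{4.4}$$

Existence is proved in the appendix. Invariance under axion shifts follows from (4.2) and

$$B_{\mathbf a}(m+p)-B_{\mathbf a}(m)=\nabla B_{\mathbf a}(p)\cdot(m+p/2).$$

Expanding $\Psi_c(m+p)$ by the second equation in (4.2) and summing over $m$ gives

$$K_c(p,q)=c^{-14}\sum_{m'}\Psi_c(m'+q)\overline{\Psi_c(m')}\,e\Big(\frac{p\cdot(m'+q/2)}c\Big)=K_c(q,-p).$$

So $K_c$ is invariant under the generators (2.2), and we may take $\Gamma$ in the form (2.3). We will use only that $p=(1,\mathbf 0)$, that $\mathbf q$ is diagonal, and that $\gcd(q_0,\mathbf q)=1$.

### 4.3 Evaluation

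We first use the pole weight constructed in the appendix. It has two further properties, both proved there. The first is

$$\Psi_c(x+1,\mathbf m)\,\overline{\Psi_c(x,\mathbf m)}=\Psi_c(-x^2-x,\mathbf m).\tag{4.5}$$

For the second, let $g=\gcd(s,c)$, and let $\mathbf q$ be diagonal with $\gcd(g,\mathbf q)=1$. Then

$$\Psi_c(s,\mathbf q)=\begin{cases}g^5\,e\Big(\dfrac{(N(\mathbf q)/g^2)\,\overline{(s/g)}}{c/g}\Big)&\text{if }g\mid\mathbf q^\#,\\[2mm]0&\text{otherwise.}\end{cases}\tag{4.6}$$

In the first case $g^2\mid N(\mathbf q)$, and the inverse is taken mod $c/g$.

Undoing the Fourier transform (4.2) in its first variable gives

$$\sum_{\mathbf m}\Psi_c(t,\mathbf m)\,e\big(-(\mathbf q,\mathbf m)/c\big)=c^{13}\sum_s\Psi_c(s,\mathbf q)\,e(st/c).$$

This is the arithmetic counterpart of (3.4). Together with (4.5), it reduces the 28 sums to two:

$$K_c=\frac1c\sum_{s\bmod c}\Psi_c(s,\mathbf q)\sum_{x\bmod c}e\Big(-\frac{s(x^2+x)+q_0(x+\frac12)}c\Big).\tag{4.7}$$

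Let $g=\gcd(s,c)$. The shift $x\to x+c/g$ multiplies the inner sum by $e(-q_0/g)$, so only $g\mid q_0$ contributes. Then $\gcd(g,\mathbf q)=1$, and (4.6) requires $g\mid\mathbf q^\#$. Thus $g\mid\varpi$.

Write $s=gs'$, $c=gc'$, $q_0=gr$ and $N(\mathbf q)=-g^2n'$, so that $\Delta=g^2(4n'-r^2)$. The sum over $x$ consists of $g$ copies of a sum mod $c'$. The terms with this $g$ add up to

$$\frac{g^5}{c'}\sum_{s'\in(\mathbb Z/c')^\times}\ \sum_{x\bmod c'}e\Big(-\frac{s'(x^2+x)+n'\bar s'+r(x+\frac12)}{c'}\Big)=g^5H_{c'}(\Delta/g^2),$$

where we used that $H_{c'}$ is real. This is (4.4).

### 4.4 Independence of the pole weight

It suffices to treat one prime $\ell$. We take $c=\ell^\kappa$; the other factors of $c$ only multiply the additive character by a unit.

Let $\delta$ be the difference of two pole weights. It vanishes when $m^0$ is a unit. By $R_1$, it also vanishes when $m_1$ is a unit. Any $\mathbf m\not\equiv0\bmod\ell$ can be given a unit first entry by $E_6(\mathbb Z)$. Hence $\delta$ is supported on $m\equiv0\bmod\ell$.

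Since $\delta$ is its own Fourier transform, it is invariant under translations by $c/\ell$. For $\kappa=1$ these two properties give $\delta=0$.

Now let $\kappa\ge2$. Because $p^0=1$, the vectors $m$ and $m+p$ are never both divisible by $\ell$. The change in (4.3) thus consists of two sums, each containing one factor of $\delta$ and one smooth factor (4.1). In the smooth factor $\mathbf m\equiv0\bmod\ell$, so it too is unchanged by $m\to m+(c/\ell)m'$.

This translation multiplies the Wilson line by $e(-q\cdot m'/\ell)$. The phase is non-trivial for some $m'$, since $\gcd(q_0,\mathbf q)=1$. Both sums therefore vanish, which completes the proof of Proposition 3.

## 5. Assembling the index

The normalization of the topological term is independent of the charges, so it can be read off from a case treated in [1]. There $\varpi=1$, and (4.4) gives $K_c=H_c$. Hence $Z_c^{\rm top}=cK_c$, as written in (1.2). Since $K_1=(-1)^\Delta$, the overall sign in (1.2) makes the leading term positive.

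**Theorem.** *For every $\Gamma\in\mathbb Z^{56}$ with $\Delta>0$ and $\psi(\Gamma)=1$, the series (1.2) converges absolutely and equals the microscopic index (1.1).*

Indeed, combining (3.5) with (4.4) and writing $c=gc'$,

$$\begin{aligned}W(\Gamma)&=(-1)^\Delta\,\frac{\pi^{9/2}}8\sum_{c\ge1}c^{-4}K_c(\Gamma)\,\tilde I_{7/2}\Big(\frac{\pi\sqrt\Delta}c\Big)\\
&=(-1)^\Delta\sum_{g\mid\varpi}g^{5-4}\;\frac{\pi^{9/2}}8\sum_{c'\ge1}c'^{-4}H_{c'}\Big(\frac\Delta{g^2}\Big)\,\tilde I_{7/2}\Big(\frac{\pi\sqrt{\Delta/g^2}}{c'}\Big)\\
&=(-1)^{\Delta+1}\sum_{g\mid\varpi}g\,C(\Delta/g^2).\end{aligned}$$

The last step is (2.4), which also gives absolute convergence.

For $\varpi=1$, duality forces agreement once an invariant formula exists. Charges with $\varpi>1$ are not dual to those used to fix the normalization, and nothing was adjusted to fit them. Their coefficient $g$ is the product of $g^5$ from the holonomies and $g^{-4}$ from the determinants and normalization.

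**When only smooth orbifolds contribute.** Suppose a prime $\ell$ divides both $c$ and $m^0$. Taking $\mathbf a\in(c/\ell)J$ in (4.2) shows that $\Psi_c(m)=0$ unless $\mathbf m^\#\equiv0\bmod\ell$. If $p^0=0$, this applies at both poles. Expanding $N(\mathbf p)=N((\mathbf m+\mathbf p)-\mathbf m)$ then gives $\ell\mid N(\mathbf p)$.

So for $p^0=0$ and $\gcd(c,N(\mathbf p))=1$, only the phases (4.1) enter. This covers all $c$ for the unit charges of [4]. In that case (4.4) derives the Kloosterman sum from smooth geometries and abelian gauge fields alone.

**A check in another frame.** Take $p^0=0$, $\mathbf p=\mathrm{diag}(1,1,\ell)$, $\mathbf q=0$ and $q_0=c=\ell$ prime. Here $\Delta=4\ell^2$ and $\varpi=\ell$, so (4.4) predicts $K_\ell=H_\ell(4\ell^2)+\ell^5=1+\ell^5$. We can sum (4.3) directly.

- For $m^0\ne0$, the phase is $e\big(\overline{m^0}\,[m_3(m_1+m_2+1)-\nu(a_1)-\nu(a_2)]/\ell\big)$. Summing over $\mathbf m$ gives $\ell^{18}$, so smooth orbifolds contribute $\ell^5-\ell^4$.
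- For $m^0=0$, we need $\mathbf m^\#\equiv(\mathbf m+\mathbf p)^\#\equiv0$. This means $m_3=a_1=a_2=0$, $m_1+m_2=-1$ and $m_1m_2=\nu(a_3)$. There are $\ell^8+\ell^4$ solutions, each of weight $\ell^{10}$ by (A.4). They contribute $\ell^4+1$.

The total is $\ell^5+1$, as predicted. Smooth orbifolds give the leading power of $\ell$, and singular ones are needed for the exact coefficient.

## 6. Discussion and future directions

Under assumptions (A)–(C), the orbifold sum reproduces the index in every duality frame and for every orbit with $\psi=1$. The NS-NS holonomies are needed even when all NS-NS charges vanish, as in the example above. The exponent in $g^5$ is half the number of variables in the Gaussian transform (A.2), and four of those ten variables are NS-NS.

Three points remain open.

- **A direct derivation of $\vartheta$.** Absorb $(x^0)^{-5}$ into the prepotential as the term $-5\hbar\log x^0$, with the opposite sign in the conjugate prepotential. Computing $e^{-\mathcal K}$ from this corrected function changes $\sigma$ to $\sigma-5\vartheta+\frac52$. This suggests that the boundary modes see the one-loop corrected size of the horizon. We have not derived this, nor the removal of the constant $\frac52$.
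- **The contour and the overall constant.** Our two-saddle prescription extends the contour of [1], but does not follow from the Euclidean path integral. The flat measure in (1.2) gives exactly $\pi^{9/2}/8$. However, such constants are sensitive to the cutoff [17].
- **Charges with $\psi>1$.** Formula (1.2) is still defined and duality invariant for each choice of pole weight. The argument of Section 4.4 no longer applies, and we make no claim for these charges. They probe orbifolds with $\gcd(c,m)>1$.

## Appendix A. Construction of the pole weight

A related construction is the spherical vector of Kazhdan and Polishchuk [14], which gives Fourier self-dual extensions of the cubic phase modulo prime powers. We give a direct argument, valid for all primes including 2.

### A.1 Partial Fourier transforms

Set

$$v=(x_2,x_3,a_1),\qquad Q(v)=x_2x_3-\nu(a_1),\qquad b=\big(\nu(a_3),\nu(a_2),\overline{a_2a_3}\big).$$

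The form $Q$ is a sum of five hyperbolic planes. With $\langle\,,\rangle$ its polar form,

$$N=x_1Q(v)-\langle v,b\rangle,\qquad Q(b)=0.\tag{A.1}$$

For functions $f(x^0,x_1,v,a_2,a_3)$ mod $c$, define

$$(R_1f)(x_1,-x^0,w,a_2,a_3)=c^{-5}\sum_{v}f(x^0,x_1,v,a_2,a_3)\,e(-\langle v,w\rangle/c).\tag{A.2}$$

Define $R_2$ and $R_3$ by cyclic permutation. Each $R_i$ Fourier transforms $a_i$. On the other four variables, invariance under $R_1$ and $R_2$ gives

$$f(y^0,y_1,y_2,y_3)=c^{-1}\sum_{u,u'}f(-u,-y_2,-y_1,u')\,e\big(-(uy_3+u'y^0)/c\big),$$

where we suppress the transforms in the $a_i$. Applying $R_3$ turns the right side into $c^{-2}\sum_xf(x)\,e(x\cdot y/c)$. So invariance under the three $R_i$ implies the second equation in (4.2).

### A.2 Existence

Fix a prime $\ell\mid c$, and let $c_\ell$ be the $\ell$-part of $c$. Let $|\cdot|$ be the $\ell$-adic norm. Let $e_\ell$ be the standard character, so that $e(t)=\prod_\ell e_\ell(t)$ for rational $t$. Put

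$$\Phi(x)=|x^0|^{-5}e_\ell(F(x)/c),\qquad\Psi_{c,\ell}(m)=c_\ell^{28}\lim_{\epsilon\to0}\int_{x\in m+c\mathbb Z_\ell^{28},\ |x^0|>\epsilon}\Phi(x)\,dx,\qquad\Psi_c=\prod_{\ell\mid c}\Psi_{c,\ell}.\tag{A.3}$$

Property (4.1) is immediate. Once the limit exists, so is invariance under axion shifts and $E_6(\mathbb Z)$. It remains to prove convergence and invariance under $R_1$.

By (A.1), $\Phi$ is Gaussian in $v$. Its Fourier transform with kernel $e_\ell(-\langle v,w\rangle/c)$ and self-dual measure is

$$|x^0|^{-5}\Big|\frac{x^0}{x_1}\Big|^5e_\ell\Big(-\frac{x^0\,Q(w+b/x^0)}{c\,x_1}\Big)=\Phi(x_1,-x^0,w,a_2,a_3),$$

where we used $Q(b)=0$.

Let $f$ be a function on $\mathbb Z_\ell^{28}$ that is periodic mod $c$, and put $j_f=\int\Phi f\,dv$. Parseval's identity gives

$$j_f(x^0,x_1,a_2,a_3)=j_{\bar R_1f}(x_1,-x^0,a_2,a_3),$$

where $\bar R_1$ has the conjugate kernel. If $j_f$ is absolutely integrable, the limit (A.3) exists. Integrating this identity then proves $R_1$ invariance.

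Let $h=\max(|x^0|,|x_1|)$. By the identity just proved, it suffices to bound $j_f$ when $h=|x^0|$. There $|j_f|\le h^{-5}\sup|f|$. The shift $v\to v+cv'$ multiplies $j_f$ by $e_\ell(-\langle v',b\rangle/x^0)$. So $j_f$ vanishes unless $|b|\le h$, and in particular unless $|a_2a_3|\le h$.

For a non-zero octonion $a$ mod $\ell$, the equation $aa'=0$ implies $\nu(a')a=(aa')\bar a'=0$. The kernel of multiplication by $a$ is therefore totally singular, and the rank is at least four. Sorting $a_2$ by its valuation $i$, the set $a_2a_3\equiv0\bmod\ell^\kappa$ has volume at most

$$\sum_{i\le\kappa}\ell^{-8i}\ell^{-4(\kappa-i)}=O(\ell^{-4\kappa}).$$

Hence $\int|j_f|$ is bounded by a constant times $\int dx^0dx_1\,h^{-1}$, which is finite.

### A.3 Proof of (4.5) and (4.6)

Both statements can be checked one prime at a time. In (4.5), at least one of $x$ and $x+1$ is a unit. If both are, the claim follows from $\frac1{x+1}-\frac1x=-\frac1{x^2+x}$.

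If only one is a unit, its factor $\Phi$ is constant on the residue class and can be moved inside the integral defining the other factor. The product of the integrands is $\Phi(-(x^0)^2-x^0,\mathbf x)$. Since $2x^0+1$ is a unit, the map $x^0\mapsto-(x^0)^2-x^0$ is an isometry between the corresponding residue classes. This proves (4.5).

For (4.6), we may assume $\ell\mid s$, since otherwise (4.1) applies. Let $g=\gcd(s,c_\ell)$, and choose the representative $s$ to have the same valuation as $g$. Suppose the first diagonal entry $q_1$ of $\mathbf q$ is a unit, and put $w_0=v(\mathbf q)-b(\mathbf q)/q_1$. We claim

$$\Psi_{c,\ell}(s,\mathbf q)=g^5\,e_\ell\big(N(\mathbf q)/sc\big)\ \text{ if }g\mid w_0,\qquad\Psi_{c,\ell}(s,\mathbf q)=0\ \text{ otherwise.}\tag{A.4}$$

By (A.1), $N(\mathbf x)=x_1Q(w)$, where $w=v-b/x_1$ runs uniformly over $w_0+c\mathbb Z_\ell^{10}$. The shift $w\to w+(x^0c/g)w'$ multiplies the integrand by $e_\ell(x_1\langle w_0,w'\rangle/g)$. So the integral vanishes unless $g\mid w_0$. Assume that it does.

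- If $g<c_\ell$, then $|x^0|^{-5}=g^5$. The phase is constant on the residue class and equals $e_\ell(N(\mathbf q)/sc)$.
- If $g=c_\ell$, write $w=cw'$. The average of $e_\ell(x_1cQ(w')/x^0)$ over five hyperbolic planes is $|x^0/c|^5$. This again gives $g^5$, and the phase in (A.4) is trivial.

For diagonal $\mathbf q$ we have $w_0=(q_2,q_3,0)$, so $g\mid w_0$ is equivalent to $g\mid\mathbf q^\#$. The other diagonal entries are treated by cyclic permutation. Taking the product over $\ell$ gives (4.6).
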